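\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{block}[equation]{}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\wlog}{\omega^{\mathrm{log}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The Euler characteristic of a quotient singularity]{The Euler characteristic of an arithmetic quotient singularity by counting zeros}
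\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Waeterschoot's formula for the Euler characteristic of the resolution graph of a $p$-cyclic arithmetic surface quotient singularity, which answered a question of Lorenzini. We count the zeros of one differential form in a residue disc, first on the resolution and then on the smooth model. The main tool is the adjunction formula, and the argument works for any Galois group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{block}[Aim]
The main theorem of \cite{Wa}, restated as Theorem \ref{thm: cyclic} below, expresses a combinatorial invariant of a wild quotient singularity through a ramification jump. It is proved there by means of Berkovich skeleta and logarithmic geometry. This note derives it directly from classical intersection theory on regular models.
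\end{block}

\begin{block}[Notation]\label{notation}
The conventions follow \cite{Wa}.
\begin{enumerate}[label=(\roman*)]
\item The field $k$ is henselian and discretely valued, with valuation ring $k^\circ$ and uniformiser $\varpi$. Its residue field $\tilde k$ is algebraically closed of characteristic $p$.
\item The curve $C/k$ is smooth, projective and geometrically connected. Models are normal, proper and flat. A model is \emph{snc} if it is regular and its reduced special fiber has strict normal crossings.
\item The dual graph $\Gamma$ of an snc model $\CC$ has a vertex $y$ for each component $C_y$ of the special fiber $\CC_s$, and an edge for each point where two components meet. We write $m(y)$ and $g(y)$ for the multiplicity and genus of $C_y$, and $\val(y)$ for the valency of $y$ in $\Gamma$.
\end{enumerate}
\end{block}

\begin{block}[Quotient singularities]\label{setting}
Let $k'/k$ be a finite Galois extension with group $G$. Suppose that $C'=C\otimes_kk'$ has a smooth model $\YY$ over $k'^\circ$ to which the action of $G$ extends, and that $G$ acts faithfully on the special fiber $Y$ of $\YY$. Let
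$$f:\YY\to\ZZ=\YY/G$$
be the quotient map. The singular points of the model $\ZZ$ are the images of the ramification points of $Y\to Y/G$. Fix one of them, $Q$.

Let $h:\CC\to\ZZ$ be any snc model dominating $\ZZ$, with dual graph $\Gamma$. Let $C_x$ be the strict transform of the unique component of $\ZZ_s$. The components of $E_Q=h^{-1}(Q)$ are the vertices of a connected component $\Gamma_Q$ of $\Gamma\setminus\{x\}$. Its \emph{Euler characteristic} is
$$\chi(\Gamma_Q)=\sum_{y\in V(\Gamma_Q)}m(y)\bigl(2-2g(y)-\val(y)\bigr).$$
Valencies are taken in $\Gamma$, so the edge leading to $x$ is counted.
\end{block}

\begin{theorem}[Waeterschoot {\cite[Theorem 1.13]{Wa}}]\label{thm: cyclic}
Suppose that $G$ has order $p$. Let $P$ be the point of $Y$ above $Q$, and let $j_Q$ be the lower ramification jump of $Y\to Y/G$ at $P$. Then
$$\chi(\Gamma_Q)=1-(p-1)j_Q.$$
\end{theorem}

\begin{remark}
Faithfulness is not an extra hypothesis here: a group of order $p$ acts either faithfully or trivially on $Y$, and $j_Q$ is only defined in the first case. The theorem settles the question raised in \cite[6.2]{L14}; see \cite[Remark 1.14]{Wa} for the dictionary between the two notations.
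\end{remark}

The order of $G$ plays no role in our argument, so we prove the following more general statement.

\begin{theorem}\label{thm: general}
In the setting of \ref{setting}, let $e_P$ and $\delta_P$ be the ramification index and the different exponent of $Y\to Y/G$ at a point $P$. Then
$$\chi(\Gamma_Q)=\sum_{P\in f^{-1}(Q)}(e_P-\delta_P).$$
\end{theorem}

\begin{block}[Method]
The curve $C_x=Y/G$ meets $E_Q$ in a single point $q$. Take a differential form on $C$ that generates the log canonical sheaf of $\CC$ at $q$, and let $N$ be the number of its zeros minus poles specialising to $Q$. On $\CC$, adjunction gives $N=-\chi(\Gamma_Q)$, as in the Poincar\'e--Hopf theorem. On $\YY$, the number $N$ can be read off from the reduction of the form. This reduction is a unit times $du/u$ for a uniformiser $u$ of $C_x$ at $q$, so it has order $\delta_P-e_P$ at $P$.
\end{block}

\begin{block}[Related work]
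The proof in \cite{Wa} constructs a simultaneous skeleton for $C'\to C$. It then computes a slope of the different function in two ways, using the skeletal Riemann--Hurwitz and Poincar\'e--Lelong formulas of \cite{W}. We use none of these results, and the only model of $C'$ that we need is $\YY$. When $j_Q=1$, the formula also follows from the explicit resolutions of Lorenzini \cite{L14} and Obus--Wewers \cite{OW}.

The ingredients of our count are known. Step 1 of the proof is the adjunction computation behind Baker--Nicaise \cite[Theorem 3.2.3]{BN}, summed over $\Gamma_Q$. Restricting log canonical sheaves to a residual curve is also how slopes are computed in \cite[\S4]{Wa}. Comparing orders of differentials on the generic and special fibers is familiar from the local Riemann--Hurwitz formulas of Kato \cite{Kato} and Cohen--Temkin--Trushin \cite[\S4.5]{CTT}. For other applications of intersection theory to the quotients $\ZZ$, see Eriksson--Halle--Nicaise \cite{EHN}.
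\end{block}

\begin{block}[Overview]
Section \ref{sec: prelim} recalls the degree and adjunction formulas. Section \ref{sec: quotient} contains the proofs of Theorems \ref{thm: general} and \ref{thm: cyclic}, followed by an example.
\end{block}

\section{Preliminaries on regular models}\label{sec: prelim}

\begin{block}[Degrees]\label{degrees}
Let $\XX$ be a regular model of a curve over $k^\circ$ or $k'^\circ$, with special fiber $\sum_i m_iB_i$. For a divisor $D$ on $\XX$ put $D\cdot B_i=\deg\OO(D)|_{B_i}$, and let $D_\eta$ be the restriction of $D$ to the generic fiber. By \cite[Propositions 9.1.21 and 9.1.30]{Liu},
\begin{equation}\label{eqn: degree}
\deg D_\eta=\sum_i m_i\,(D\cdot B_i).
\end{equation}
A horizontal prime divisor is integral and finite over a henselian local ring, so it meets the special fiber in exactly one point.
\end{block}

\begin{block}[The log canonical sheaf]
Let $\XX$ be a regular, flat, quasi-projective $k^\circ$-scheme of relative dimension one such that $\XX_{s,\red}$ has strict normal crossings. It is a local complete intersection over $k^\circ$, so it has an invertible canonical sheaf $\omega_{\XX/k^\circ}$ \cite[\S6.4]{Liu}. Put
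$$\wlog_\XX=\omega_{\XX/k^\circ}(\XX_{s,\red}).$$
For a component $B$ of $\XX_{s,\red}$, let $\partial B$ be the reduced divisor of points where $B$ meets another component.
\end{block}

The next lemma is standard. We recall the construction in order to make part (b) visible.

\begin{lemma}[Adjunction]\label{lem: adjunction}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For each component $B$ there is a natural isomorphism $\wlog_\XX|_B\cong\Omega_{B/\tilde k}(\partial B)$.
\item The sheaf $\wlog_\XX$ and these isomorphisms commute with pullback along \'etale $k^\circ$-morphisms $\XX'\to\XX$.
\end{enumerate}
\end{lemma}

\begin{proof}
The adjunction formula \cite[Theorems 6.4.9 and 9.1.37]{Liu} gives $\omega_{\XX/k^\circ}(B)|_B\cong\Omega_{B/\tilde k}$. Twisting by the other components gives (a).

Locally, embed $\XX$ in a smooth $k^\circ$-scheme $W$, and let $I\subset J$ be the ideals of $\XX$ and $B$. Then $\omega_{\XX/k^\circ}=\det(I/I^2)^{-1}\otimes\det\Omega_{W/k^\circ}|_\XX$, and the adjunction isomorphism is obtained by taking determinants in the exact sequences
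\begin{gather*}
0\to (I/I^2)|_B\to J/J^2\to\OO_\XX(-B)|_B\to0,\\
0\to\OO_B\xrightarrow{\ \varpi\ }J/J^2\xrightarrow{\ d\ }\Omega_{W/k^\circ}|_B\to\Omega_{B/\tilde k}\to0.
\end{gather*}
Locally on $\XX'$, an \'etale morphism $\XX'\to\XX$ is the base change of an \'etale morphism $W'\to W$ \cite[18.1.1]{EGA}. The sheaves and sequences above then pull back to their counterparts for $\XX'\subset W'$, and so does the reduced special fiber. This gives (b).
\end{proof}

\begin{block}[Residues]
Suppose a rational section $\alpha$ of $\wlog_\XX$ generates it at the generic point of $B$. By Lemma \ref{lem: adjunction}(a), $\alpha$ restricts to a nonzero rational differential form on $B$, which we call its \emph{residue} along $B$.
\end{block}

\section{Arithmetic surface quotient singularities}\label{sec: quotient}

\begin{block}[The quotient map]\label{cover}
We work in the setting of \ref{setting}. The group $G$ acts freely on $C'$ and on the complement of a finite subset of $Y$. Hence $f$ is \'etale outside a finite subset of $Y$ \cite[V.2]{SGA1}. Since $\ZZ$ is normal, $h$ is an isomorphism outside finitely many closed points of $\ZZ$. So there is an open set $\UU\subset\YY$, obtained by deleting finitely many closed points of $Y$, on which $f$ induces an \'etale $k^\circ$-morphism
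$$\psi:\UU\to\CC.$$
On generic fibers, $\psi$ is the projection $\pi:C'\to C$. At the generic point of $Y$ it identifies $\tilde k(C_x)$ with $\tilde k(Y)^G$. As $C_x$ is smooth, it follows that $C_x=Y/G$. The quotient map $\phi:Y\to C_x$ extends $\psi|_{Y\cap\UU}$ and satisfies $h\circ\phi=f|_Y$.
\end{block}

\begin{block}[The point $q$]\label{point q}
The fiber $f^{-1}(Q)$ is a single $G$-orbit. Therefore exactly one point $q\in C_x$ lies above $Q$, and $\phi^{-1}(q)=f^{-1}(Q)$. Since $Q$ is singular, Zariski's main theorem shows that $E_Q$ is a connected union of components of $\CC_s$. Thus
$$E_Q\cap C_x=\{q\}\qquad\text{and}\qquad q\in\partial C_x.$$
The remaining components of $\CC_s$ are contracted to points other than $Q$, so they do not meet $E_Q$.
\end{block}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Choose a rational section $\alpha$ of $\wlog_\CC$ that is a generator at $q$. By Lemma \ref{lem: adjunction}(a), its residue $\bar\alpha$ along $C_x$ generates $\Omega_{C_x/\tilde k}(\partial C_x)$ at $q$. As $q\in\partial C_x$, this means that
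\begin{equation}\label{eqn: residue}
\bar\alpha=\varepsilon\,\frac{du}{u},
\end{equation}
where $u$ is a uniformiser and $\varepsilon$ a unit of $\OO_{C_x,q}$. Let $\Delta$ be the part of the divisor $\dv_C(\alpha)$ supported at the points of $C$ that specialise to $Q$ in $\ZZ$. We compute $N=\deg\Delta$ twice.

\medskip\noindent\emph{Step 1: counting on $\CC$.}
Let $D$ be the part of $\dv_\CC(\alpha)$ formed by the prime divisors that meet $E_Q$. Then $D_\eta=\Delta$. By the choice of $\alpha$, no component of $D$ passes through $q$. Each one is therefore either a component of $E_Q$, or a horizontal divisor whose only closed point lies in $E_Q$. In both cases it meets $\CC_s$ only inside $E_Q\setminus\{q\}$. By \ref{point q} we get $D\cdot C_y=0$ for all $y\notin V(\Gamma_Q)$.

For $y\in V(\Gamma_Q)$, the divisor $\dv_\CC(\alpha)-D$ is disjoint from $C_y$. Hence Lemma \ref{lem: adjunction}(a) gives
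$$D\cdot C_y=\deg\wlog_\CC|_{C_y}=2g(y)-2+\val(y).$$
Now \eqref{eqn: degree} reads
$$N=\sum_{y\in V(\Gamma_Q)}m(y)\bigl(2g(y)-2+\val(y)\bigr)=-\chi(\Gamma_Q).$$

\medskip\noindent\emph{Step 2: counting on $\YY$.}
Viewed as a $k^\circ$-scheme, $\YY$ is regular with smooth reduced special fiber $Y$. So $\wlog_\YY$ is defined, and $\wlog_\YY|_Y\cong\Omega_{Y/\tilde k}$. Apply Lemma \ref{lem: adjunction}(b) to $\psi$. It shows that $\alpha'=\psi^*\alpha$ is a rational section of $\wlog_\YY$ which is a generator at the generic point of $Y$, has residue $\phi^*\bar\alpha$, and has divisor $\pi^*\dv_C(\alpha)$ on $C'$. In particular $\dv_\YY(\alpha')$ is horizontal, and its restriction to $Y$ is the divisor of the form $\phi^*\bar\alpha$.

Let $H$ be the part of $\dv_\YY(\alpha')$ formed by the prime divisors that meet $f^{-1}(Q)$. These meet $Y$ nowhere else, by \ref{degrees}. Moreover $H_\eta=\pi^*\Delta$, which has degree $N$ over $k'$. Over $k'^\circ$ the special fiber of $\YY$ is $Y$ with multiplicity one, so \eqref{eqn: degree} and \eqref{eqn: residue} give
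$$N=H\cdot Y=\sum_{P\in f^{-1}(Q)}\ord_P(\phi^*\bar\alpha)=\sum_{P\in f^{-1}(Q)}(\delta_P-e_P).$$
The last equality holds because $\ord_P(\phi^*du)=\delta_P$ and $\ord_P(\phi^*u)=e_P$. Comparing with Step 1 proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cyclic}]
Here $f^{-1}(Q)=\{P\}$ and $e_P=p$. The lower ramification groups $G_i$ at $P$ equal $G$ for $0\le i\le j_Q$ and are trivial for $i>j_Q$. Hilbert's formula \cite[IV, \S1, Proposition 4]{Serre} gives
$$\delta_P=\sum_{i\ge0}(|G_i|-1)=(p-1)(j_Q+1).$$
By Theorem \ref{thm: general}, $\chi(\Gamma_Q)=p-(p-1)(j_Q+1)=1-(p-1)j_Q$.
\end{proof}

\begin{example}
The following curve is studied in \cite[\S\S5--6]{Wa}. Let $k=\mathbb{Q}_2^{\mathrm{ur}}$ and $k'=k(\sqrt2)$, and let $C$ be the elliptic curve $t^2=s^3+2$. Substituting $s=2s_1$ and $t=\sqrt2\,(2t_1+1)$ gives the smooth model $t_1^2+t_1=s_1^3$. The group $G$ acts on $Y$ by $t_1\mapsto t_1+1$. Its only fixed point $P$ is at infinity, and $j_Q=3$.

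Among the points specialising to $Q$, the form $ds/s$ has three simple zeros, at the points of order two, and a simple pole at the origin. Correspondingly, $ds_1/s_1$ vanishes to order $3-1=2$ at $P$ on $Y$. The graph $\Gamma_Q$ computed in \cite{Wa} has one trivalent vertex, of multiplicity $6$, and two leaves, of multiplicities $1$ and $3$. So $\chi(\Gamma_Q)=-6+1+3=-2$, in agreement with this count and with $1-j_Q$.
\end{example}

\end{document}
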